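\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{{\sf E}}
\newcommand{\Cov}{{\sf cov}}
\newcommand{\tr}{{\sf tr}}
\newcommand{\diag}{{\sf diag}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Rb}{{\mathbb R}}

\begin{document}

\title{Fading Multiple-Access Channels With Confidential and Private Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fading Gaussian multiple-access channel with a confidential message
(MAC-CM) is studied when the two users have independent messages. User~1 must
hide its message from user~2, neither user knows the message of the other, and
all terminals know the channel state. Two extremal entropy inequalities for the
sum of two independent, arbitrarily distributed inputs are first proved. They
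show that Gaussian inputs are optimal in every dimension, although the Gaussian
problem is non-concave and can have two separated maximizers. Next, the sum
capacity is established for every ergodic fading law with nonzero direct gains
and all powers. It is achieved by letting one user transmit at a time. The
maximum of $R_1+\beta R_2$ is then established for all
$\beta\ge\rho/(\rho-1)$ whenever the signal-to-noise ratio of user~2 is bounded
below by $\rho>1$. It is achieved by Gaussian codebooks with time sharing and
power control. For general fading and every $\beta\ge1$, the same scheme is
optimal to within an explicit gap, which vanishes as the power of user~2 grows.
Weights $\beta<1$ remain open.
\end{abstract}

\section{Introduction}

Terminals that share a wireless uplink can hear one another, so a legitimate
user of a network is also a potential eavesdropper. Its signal takes up part of
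the channel, and its receiver forces the other users to spend rate on secrecy.
A basic design question is how much confidential information can be added to an
uplink, and at what cost to the traffic already there.

For a single transmitter, the limits of secret communication were found by
Wyner \cite{Wyner} and by Csisz\'ar and K\"orner \cite{CK}. Their fading
counterparts, with optimal power control, were obtained in \cite{LPS,GLE}.

Multiple-access channels whose users eavesdrop on each other were introduced by
Liang and Poor \cite{LP} and by Liu, Mari\'c, Yates and Spasojevi\'c
\cite{LMYS}. The former found the capacity region for one confidential message
and one \emph{common} message. Liu, Liang and Poor \cite{LLP} extended that
result to parallel and fading channels and derived the power allocation in
closed form. In those models user~1 knows everything that user~2 wants to say.
Conditioning on the common message then removes the signal of user~2, and the
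converse follows from a one-input extremal inequality \cite{LV}.

The model of \cite{LMYS} drops this knowledge: the eavesdropping user has a
\emph{private} message of its own. That paper gave inner and outer bounds and a
Gaussian achievable region, and it left the capacity open. The difficulty is
that the codeword of user~2 now acts as a noise of arbitrary distribution, and
both codebooks must be optimized together. The usual tools for Gaussian
optimality \cite{LV,GN,AJN} do not cover the resulting problem. Even among
Gaussian inputs it is non-concave, and its solution may alternate between two
power pairs, as in Costa's scheme for the Z-interference channel \cite{Costa}.
For related entropy functionals of the interference channel, Gaussian inputs
are known to be suboptimal \cite{JLiu,Wyd}.

In this paper, we study the fading Gaussian version of the model of
\cite{LMYS}. We find its sum capacity, and show that the one-user-at-a-time
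rule of Knopp and Humblet \cite{KH} survives the secrecy constraint. We also
determine the boundary of the secrecy capacity region on the side that gives
priority to user~2, which is the primary user in the cognitive setting of
\cite{LLP}. This second result is exact under a lower bound on the
signal-to-noise ratio (SNR) of user~2, and holds to within an explicit gap in
general. To our knowledge, both results are new even without fading.

The main tool is a new extremal inequality (Theorem~\ref{thm:main}). To prove
it, we allow the noise to depend on the input, provided that its conditional
mean is zero. The best such noise turns out to be strongly log-concave. This
property makes the optimal value monotone along a curve of parameters that ends
at a Gaussian channel. Comparisons between Gaussian and non-Gaussian signals of
a related kind appear in the work of Zamir and Erez \cite{ZE} and of Polyanskiy
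and Wu \cite{PW}. Three ingredients of our proofs have precedents. The relaxed
problem has the Gibbs form of a martingale Schr\"odinger bridge \cite{HL}. The
Brascamp--Lieb and Cram\'er--Rao bounds are used together, as in \cite{CP,NT}.
Lemma~\ref{lem:swap} uses Ginibre's method of duplicate variables \cite{Gin}.

Section~\ref{sec:ineq} states the extremal inequalities. Section~\ref{sec:fad}
applies them to the fading MAC-CM and describes the power allocation.
Section~\ref{sec:ex} gives examples, and Section~\ref{sec:con} lists what
remains open. The proofs are in the Appendix. Logarithms are natural, and
$(x)^+=\max(x,0)$.

\section{Extremal Inequalities for Parallel Channels}\label{sec:ineq}

\subsection{Problem Statement}

Consider $n$ real subchannels with parameters $\theta_i\in[0,1]$, $a_i>0$ and
$b_i>0$. Here $\theta_i$ is the relative gain of the eavesdropper, and
$a_i,b_i$ are prices of power. We write $\theta^{1/2}X$ for the vector with
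entries $\theta_i^{1/2}X_i$, and $Z$ for a standard Gaussian vector independent
of the inputs. Let $X$ and $V$ be independent random vectors in $\Rb^n$ with
finite second moments and $h(V)>-\infty$. For $\beta\ge1$, define
\begin{align}
\Xi_\beta(X,V)={}&2I(X;X+V)-2I(X;\theta^{1/2}X+Z)+2\beta\,[h(V)-h(Z)]\notag\\
&-\sum_{i=1}^n\bigl[a_i\E X_i^2+b_i(\E V_i^2-1)\bigr].\label{eq:Xi}
\end{align}
For scalar centered Gaussian variables with variances $x$ and $v$, this equals
\begin{equation}
F_\beta(x,v)=\log\Bigl(1+\frac xv\Bigr)-\log(1+\theta x)+\beta\log v-ax-b(v-1).
\end{equation}
We need two maxima of this function:
\begin{equation}
\overline M_\beta(\theta,a,b)=\max_{x\ge0,\;v>0}F_\beta(x,v)\quad(\beta>1),
\qquad M_\beta(\theta,a,b)=\max_{x\ge0,\;v\ge1}F_\beta(x,v).
\end{equation}

\subsection{Optimality of Gaussian Inputs}

\begin{theorem}\label{thm:main}
For every $n$, every $\beta>1$ and all $X,V$ as above,
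\begin{equation}
\Xi_\beta(X,V)\le\sum_{i=1}^n\overline M_\beta(\theta_i,a_i,b_i).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The second inequality treats the endpoint $\beta=1$ and takes the receiver
noise into account.

\begin{theorem}\label{thm:sum}
Let $V=U+Z$, where $X$, $U$ and $Z$ are independent. Then
\begin{equation}
\Xi_1(X,V)\le\sum_{i=1}^nM_1(\theta_i,a_i,b_i).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:sum}.
\end{IEEEproof}

Both bounds are attained by Gaussian vectors with independent entries. Thus
neither non-Gaussian signals nor correlation across subchannels can help.
The function $F_\beta$ can have two global maximizers, one with $x=0$ and one
with $x>0$. A sharp proof has to be tight at both.

\section{Fading MAC-CM}\label{sec:fad}

\subsection{Channel Model}

At time $i$, the destination and user~2 observe
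\begin{equation}
Y_i=h_{1,i}X_{1,i}+h_{2,i}X_{2,i}+Z_{0,i},\qquad
Y_{2,i}=g_{1,i}X_{1,i}+g_{2,i}X_{2,i}+Z_{2,i}.
\end{equation}
The noises are i.i.d.\ proper complex Gaussian with variances $\nu$ and $\mu$.
The state $S_i=(h_{1,i},h_{2,i},g_{1,i},g_{2,i})$ is stationary, ergodic,
independent of the noises and messages, and known to all terminals. It makes no
difference to the results whether it is known causally or in advance. Let
\begin{equation}
\alpha=|h_1|^2/\nu,\qquad\omega=|h_2|^2/\nu,\qquad\eta=|g_1|^2/\mu .
\end{equation}
We assume that $\alpha,\omega>0$ almost surely and that
$\E\log(1+\alpha+\omega+\eta)<\infty$. Static and parallel channels correspond
to states that take one value or finitely many values.

The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$.
User~$k$ forms its codeword from $W_k$, the states and its own private
randomness, subject to $\frac1n\sum_i\E|X_{k,i}|^2\le P_k$, where $P_k>0$. As
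in \cite{LP,LMYS,LLP}, user~2 does not use $Y_2^n$ for encoding. A rate pair is
achievable if the destination decodes both messages with vanishing average
error probability and
\begin{equation}
\tfrac1nI(W_1;Y_2^n,X_2^n,W_2\,|\,S^n)\to0 .
\end{equation}
The secrecy capacity region is the closure of the set of achievable pairs.
It is convex. We denote by $C(\beta)$ the maximum of $R_1+\beta R_2$ over it.

\subsection{Boundary of the Secrecy Capacity Region}

A \emph{policy} is a pair of nonnegative powers $\phi_1(S,T),\phi_2(S,T)$,
where the time-sharing variable $T$ is uniform on $[0,1]$ and independent of
$S$. For $\beta\ge1$, let
\begin{align}
r_\beta(\phi_1,\phi_2)&=\log\Bigl(1+\frac{\alpha\phi_1}{1+\omega\phi_2}\Bigr)
-\log(1+\eta\phi_1)+\beta\log(1+\omega\phi_2),\label{eq:r}\\
C_G(\beta)&=\sup\bigl\{\E\,r_\beta(\phi_1,\phi_2):
\ \E\phi_1\le P_1,\ \E\phi_2\le P_2\bigr\}.\label{eq:CG}
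\end{align}
This is the weighted rate of a Gaussian wiretap code for user~1 and a Gaussian
code for user~2, decoded in that order.

\begin{theorem}\label{thm:cap}
For the fading MAC-CM, the sum capacity is $C(1)=C_G(1)$, and for $\beta=1$ the
supremum in \eqref{eq:CG} may be restricted to policies with $\phi_1\phi_2=0$.
For every $\beta>1$,
\begin{equation}
C_G(\beta)\le C(\beta)\le C_G(\beta)+\delta(\beta),\qquad
\delta(\beta)=\E\Bigl[1-\beta\Bigl(1-\frac1{\omega P_2}\Bigr)^{\!+}\Bigr]^+ .
\label{eq:gap}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:cap}.
\end{IEEEproof}

The following consequence is immediate from the form of $\delta(\beta)$.

\begin{corollary}\label{cor:exact}
If $\omega P_2\ge\rho>1$ almost surely, then
\begin{equation}
C(\beta)=C_G(\beta)\qquad\text{for all }\beta\ge\frac{\rho}{\rho-1}.
\end{equation}
For any fading law and all $\beta\ge1$,
$C(\beta)-C_G(\beta)\le\E\min\{1,1/(\omega P_2)\}$.
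\end{corollary}

No condition is placed on $P_1$, on the link from user~1 to the destination, or
on the eavesdropping link. The last bound tends to zero as $P_2\to\infty$,
uniformly in all of these and in $\beta$.

\subsection{Optimal Power Allocation}

The proof of Theorem~\ref{thm:cap} also shows that
\begin{equation}
C_G(\beta)=\inf_{\lambda_1,\lambda_2>0}\Bigl\{\lambda_1P_1+\lambda_2P_2+
\E\max_{\phi_1,\phi_2\ge0}\bigl[r_\beta(\phi_1,\phi_2)-\lambda_1\phi_1
-\lambda_2\phi_2\bigr]\Bigr\}.\label{eq:dual}
\end{equation}
The inner maximization is carried out separately in each state. If user~2
transmits alone, its best power is $(\beta/\lambda_2-1/\omega)^+$. If user~1
transmits alone, its best power is zero for $\alpha\le\eta+\lambda_1$, and
otherwise
\begin{equation}
\frac{2\,[(\alpha-\eta)/\lambda_1-1]}
{\alpha+\eta+\sqrt{(\alpha-\eta)^2+4\alpha\eta(\alpha-\eta)/\lambda_1}} .
\end{equation}
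For $\beta=1$ the maximum is the better of these two candidates, which gives
the scheduling rule. For $\beta>1$ both users may be active. Their powers then
satisfy
\begin{equation}
\frac{\alpha}{1+\alpha\phi_1+\omega\phi_2}-\frac{\eta}{1+\eta\phi_1}=\lambda_1,
\qquad
\frac{\omega}{1+\alpha\phi_1+\omega\phi_2}
+\frac{(\beta-1)\omega}{1+\omega\phi_2}=\lambda_2 .
\end{equation}
The variable $T$ divides the time between candidates that tie.

\section{Numerical Examples}\label{sec:ex}

We first take a static channel with $\alpha=\omega=1$, $\eta=1/4$, $P_2=2e-1$
and any $P_1>0$. User~2 alone achieves $R_2=\log(2e)$. If it sends a Gaussian
codeword at constant power, the first two terms of \eqref{eq:r} give no
positive secrecy rate, because $1+P_2>4$. Put $x=\phi_1$ and $v=1+\phi_2$. Then
\begin{equation}
r_2-\frac{\phi_2}{e}=\log\frac{x+v}{1+x/4}+\log v-\frac{v-1}{e}.
\end{equation}
This is monotone in $x$. Its maximum over $v$ is $\log4+1/e$ both at $x=0$
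(where $v=2e$) and as $x\to\infty$ (where $v=e$). By Corollary~\ref{cor:exact},
every achievable pair therefore satisfies
\begin{equation}
R_1+2R_2\le2\log(2e).
\end{equation}
Now let user~1 spend all its energy in a fraction $\tau$ of the time, during
which user~2 lowers its power to $e-1$. This gives
\begin{equation}
R_1=\tau\log(4/e)+o(\tau),\qquad R_2=\log(2e)-\tfrac\tau2\log(4/e)+o(\tau).
\end{equation}
Hence, at the margin, a confidential bit costs user~2 exactly half a bit, and
no code of any structure can lower this price.

Next, suppose that the SNR $\omega P_2$ never falls below 20~dB. Then
$C(\beta)$ is known exactly for $\beta=1$ and for all $\beta\ge100/99$.
Finally, suppose that $h_2$ is Rayleigh with $\E[\omega P_2]=\bar\rho$. Then
$\E\min\{1,1/(\omega P_2)\}\le(1+\log(1+\bar\rho))/\bar\rho$. At 30~dB the gap
is below $0.012$ bit for every $\beta>1$, and it is zero for $\beta=1$.

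\section{Conclusion}\label{sec:con}

We have shown that Gaussian inputs solve a non-concave extremal problem with
two independent inputs. From this we obtained the sum capacity of the fading
MAC-CM with independent messages, and the part of its boundary described in
Corollary~\ref{cor:exact}.

The entire region has not been determined. The weights $\beta<1$ are not
covered. For $\beta>1$ with $\delta(\beta)>0$ we have only the bounds
\eqref{eq:gap}, because Theorem~\ref{thm:main} does not use the fact that $V$
contains the receiver noise. An additional common message, or a second
confidential message, is also outside the scope of these results.

\appendix

We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $V$ has density $e^{-\Phi}$ with $\Phi$ smooth and
$cI\preceq\nabla^2\Phi\preceq c'I$ for some $c,c'>0$, then its Fisher
information matrix is $J=\E\nabla^2\Phi(V)$, and
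$J^{-1}\preceq\Cov(V)\preceq\E[(\nabla^2\Phi(V))^{-1}]$. These are the
Cram\'er--Rao and Brascamp--Lieb \cite{BL} inequalities.
\item[(F2)] If $V_r=V+\sqrt r\,Z$ has density $e^{-\Phi_r}$, then
$\nabla^2\Phi_r(y)=I/r-\Cov(V|V_r=y)/r^2$. Also
$\frac{d}{dr}h(V_r)=\frac12\tr J_r$, where $J_r$ is the Fisher information
matrix of $V_r$ (de Bruijn's identity).
\item[(F3)] The quantity $I(X;HX+Z)$ is continuous in the matrix $H$ and in
$X\in L^2$ \cite{PW}. Its gradient in $H$ is $H\,\E\Cov(X|HX+Z)$ \cite{PV}.
\item[(F4)] Mutual information is lower semicontinuous under weak convergence
of the joint law.
\end{enumerate}
Throughout, $f(x)=\log(1+x)-x/(1+x)$. This function increases from $0$ to
$\infty$ on $[0,\infty)$, and $f'(x)=x/(1+x)^2$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Write $\kappa=\beta-1$, $s_i=\beta/b_i$ and $\Nc_s=\Nc(0,\diag(s))$.

\subsubsection{The scalar problem}
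We drop the index $i$. For $x\ge0$, let
\begin{equation}
G(x)=\max_{v>0}\Bigl\{\log\Bigl(1+\frac xv\Bigr)
-\beta\Bigl[\frac vs-1-\log\frac vs\Bigr]\Bigr\}.\label{eq:G}
\end{equation}
The objective is strictly concave in $v$. Its maximizer $v(x)$ is smooth and
solves
\begin{equation}
\frac1{x+v}+\frac\kappa v=b.\label{eq:v}
\end{equation}
Thus $v(0)=s$, and $\kappa/b<v(x)<s$ for $x>0$. Also $G(0)=0$ and
$G'(x)=1/(x+v(x))$.

Fix $q>0$, and put $p=v(q)$, $\xi=1/(q+p)$ and $k=p\xi\in(0,1)$. By
\eqref{eq:v}, $p/s=(\kappa+k)/\beta$. Substitution gives
\begin{equation}
G(q)-qG'(q)=T_\beta(k):=-\log k+\beta\log\Bigl(1-\frac{1-k}\beta\Bigr).
\label{eq:T}
\end{equation}
We have $T_\beta'(k)=-1/k+\beta/(\kappa+k)<0$, $T_\beta(0+)=\infty$ and
$T_\beta(1)=0$. We may therefore define $t>0$ and $\tilde a$ by
\begin{equation}
f(tq)=T_\beta(k),\qquad\tilde a=\xi-\frac t{1+tq}.\label{eq:t}
\end{equation}
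With this choice, $G(x)$ and $\log(1+tx)+\tilde ax$ agree at $x=0$, and they
agree to first order at $x=q$. The main step is the following comparison, which
is proved in steps 2 to 5.

\begin{lemma}\label{lem:key}
Choose any $q_i>0$, and define $t_i,\tilde a_i$ by \eqref{eq:t}. For all $X,V$
as in Section~\ref{sec:ineq},
\begin{equation}
I(X;X+V)-\beta D(P_V\|\Nc_s)\le I(X;t^{1/2}X+Z)
+\frac12\sum_i\tilde a_i\E X_i^2 .\label{eq:key}
\end{equation}
\end{lemma}

\subsubsection{A relaxed problem}
Centering $V$ can only increase the left side of \eqref{eq:key}. By (F3) and
(F4), we may replace $X$ by quantized versions that converge in $L^2$. We thus
assume that $\E V=0$ and that $X$ takes finitely many values $x_j$ with
probabilities $\pi_j>0$.

We now allow $V$ to depend on $X$. With $Y=X+V$, define
\begin{equation}
\Gc=\sup_{P_{V|X}:\ \E[V|X]=0}
\bigl\{I(X;Y)-\beta D(P_{V|X}\|\Nc_s|P_X)\bigr\}.\label{eq:relax}
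\end{equation}
The left side of \eqref{eq:key} is at most $\Gc$. Twice the objective in
\eqref{eq:relax} equals
\begin{equation}
2h(Y)+2\kappa h(V|X)-\sum_ib_i\E V_i^2-\sum_im_i,
\qquad m_i=\beta\log(2\pi s_i).\label{eq:obj}
\end{equation}
Write $|y|_b^2=\sum_ib_iy_i^2$.

\begin{lemma}\label{lem:gibbs}
The supremum in \eqref{eq:relax} is attained. At a maximizer, the density $p_j$
of $Y$ given $X=x_j$ and the density $p_Y$ of $Y$ are smooth and satisfy
\begin{gather}
\log p_Y(y)+\kappa\log p_j(y)=c_j+\langle w_j,y-x_j\rangle
-\tfrac12|y-x_j|_b^2,\label{eq:EL}\\
\diag(1/s)\preceq-\nabla^2\log p_j\preceq cI\label{eq:lc}
\end{gather}
for some $c_j\in\Rb$, $w_j\in\Rb^n$ and $c<\infty$.
\end{lemma}
\begin{IEEEproof}
For arbitrary $(c_j,w_j)$, let $\kappa\log u_j(y)$ be the right side of
\eqref{eq:EL}, and let $u=\sum_j\pi_ju_j$. Consider the smooth function
\[
\Lambda=\beta\int u^{\kappa/\beta}dy-\sum_j\pi_jc_j .
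\]
Put $c_j'=c_j+\frac12|w_j|_{1/b}^2$. Since $u\ge\pi_ju_j$ for each $j$, a
Gaussian integral gives a constant $K>0$ such that
\[
\Lambda\ge\sum_j\pi_j\bigl[Ke^{c_j'/\beta}-c_j'+\tfrac12|w_j|_{1/b}^2\bigr].
\]
Hence $\Lambda$ is coercive and has a minimizer. At that point, set
$p_j=u_ju^{-1/\beta}$. The equations $\partial\Lambda/\partial c_j=0$ and
$\partial\Lambda/\partial w_j=0$ say that $p_j$ is a probability density with
mean $x_j$. Moreover $p_Y=\sum_j\pi_jp_j=u^{\kappa/\beta}$, which gives
\eqref{eq:EL}.

For any other admissible $V'$, bound $h(X+V')$ and $h(V'|X)$ by the
cross-entropies with respect to $p_Y$ and $p_j$. By \eqref{eq:EL},
\[
h(X+V')+\kappa h(V'|X)-\tfrac12\E|V'|_b^2\le-\sum_j\pi_jc_j .
\]
Equality holds for the densities $p_j$, so they are optimal.

Finally, $u=e^{-|y|_b^2/(2\kappa)}L(y)$, where $L$ is a finite sum of
exponentials of affine functions. Thus $\log L$ is convex with bounded Hessian.
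Up to an affine function, $-\log p_j$ equals
$|y|_b^2/(2\beta)+(\log L)/\beta$. This proves \eqref{eq:lc}.
\end{IEEEproof}

\subsubsection{An entropy bound that is tight at two variances}

\begin{lemma}\label{lem:two}
Let $0<p_i<s_i$. There are constants $A_i,B_i>0$, depending only on
$(p_i,s_i)$, with the following property. If $V$ is centered and has a smooth
density $e^{-\Phi}$ with $\diag(1/s)\preceq\nabla^2\Phi\preceq cI$ and Fisher
information matrix $J$, then
\begin{equation}
2h(V)\ge\sum_i\Bigl[\log(2\pi ep_i)-A_i\Bigl(J_{ii}-\frac1{p_i}\Bigr)
+B_i(\E V_i^2-p_i)\Bigr].\label{eq:two}
\end{equation}
Equality holds if the $V_i$ are independent Gaussians and each variance is
either $p_i$ or $s_i$.
\end{lemma}
\begin{IEEEproof}
After rescaling the coordinates, we may take $s_i=1$. Fix $r>0$ and let
$\Gamma=\Cov(V|V_r)$. The negative logarithm of the posterior density of $V$
has Hessian $\nabla^2\Phi+I/r$. Applying (F1) to the posterior gives
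\[
(1+1/r)I\preceq\Gamma^{-1}\preceq\E[\nabla^2\Phi(V)|V_r]+I/r .
\]
Hence the random matrix $\Sigma=(\Gamma^{-1}-I/r)^{-1}$ satisfies
$0\prec\Sigma\preceq I$ and $\E\Sigma^{-1}\preceq J$. By (F2),
$\nabla^2\Phi_r(V_r)=(\Sigma+rI)^{-1}$. Applying (F1) to $V_r$ gives
\[
J_r=\E(\Sigma+rI)^{-1},\qquad\Cov(V)\preceq\E\Sigma .
\]
For $z\in(0,1]$ and $p\in(0,1)$, direct calculation shows that
\begin{equation}
\frac{p^2(1/z-1/p)-r(z-p)}{(p+r)^2(1+r)}-\Bigl[\frac1{z+r}-\frac1{p+r}\Bigr]
=\frac{r(z-p)^2(1-z)}{z(z+r)(p+r)^2(1+r)}\ge0 .\label{eq:id}
\end{equation}
Apply \eqref{eq:id} with $p=p_i$ to the eigenvalues of $\Sigma$. Taking the
$(i,i)$ entry and the expectation, we obtain
\[
(J_r)_{ii}-\frac1{p_i+r}\le
\frac{p_i^2(J_{ii}-1/p_i)-r(\E V_i^2-p_i)}{(p_i+r)^2(1+r)} .
\]
By de Bruijn's identity,
\[
2h(V)-\sum_i\log(2\pi ep_i)
=\int_0^\infty\sum_i\Bigl[\frac1{p_i+r}-(J_r)_{ii}\Bigr]dr ,
\]
and \eqref{eq:two} follows by integration. For the stated Gaussian vectors,
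$\Sigma=\Cov(V)$ and every step is an equality.
\end{IEEEproof}

\subsubsection{The entropy of the maximizer}
Take the maximizer of Lemma~\ref{lem:gibbs} and fix a coordinate $i$. On the
event $X=x_j$, let $\zeta=\partial_i\log p_j(Y)$ and $\ell=-(w_j)_i$. Let
$\sigma=\partial_i\log p_Y(Y)$. Differentiating \eqref{eq:EL} gives
\begin{equation}
-\sigma=\kappa\zeta+b_iV_i+\ell .\label{eq:score}
\end{equation}
Given $X$, both $\zeta$ and $V_i$ have mean zero, and $\E[\zeta V_i|X]=-1$.
Also $\E[\zeta|Y]=\sigma$ and $\E[\sigma Y_i]=-1$. Substituting
\eqref{eq:score} into $\E[\sigma(\sigma-\zeta)]=0$ and into
$\E[\sigma Y_i]=-1$ yields
\[
\kappa\beta\,\E\zeta^2=(\kappa+\beta)b_i-b_i^2\E V_i^2-\E\ell^2,
\qquad\E[\ell X_i]=\beta-b_i\E V_i^2 .
\]
Since $\E(\ell-\xi_iX_i)^2\ge0$,
\begin{equation}
\kappa\beta\,\E\zeta^2\le(\kappa+\beta)b_i-b_i^2\E V_i^2
-2\xi_i(\beta-b_i\E V_i^2)+\xi_i^2\E X_i^2 .\label{eq:fisher}
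\end{equation}
By \eqref{eq:lc}, Lemma~\ref{lem:two} with $p_i=v_i(q_i)$ applies to the law of
$V$ given $X=x_j$. Averaging over $j$ and using \eqref{eq:fisher}, we get
\begin{equation}
2h(V|X)\ge\sum_i\bigl[K_{0,i}+K_{1,i}\E V_i^2+K_{2,i}\E X_i^2\bigr],
\label{eq:hlow}
\end{equation}
where the constants $K_{0,i},K_{1,i},K_{2,i}$ depend only on
$(\beta,s_i,q_i)$.

The same calculation applies to independent scalars $X\sim\Nc(0,x)$ and
$V\sim\Nc(0,v(x))$. Indeed, $v(x)\le s$, and \eqref{eq:v} gives
\eqref{eq:score} with $\ell=X/(x+v(x))$. For $x=0$ and for $x=q$, we have
$\ell=\xi X$ and equality in Lemma~\ref{lem:two}. Therefore
\begin{equation}
\Delta(x):=\log(2\pi e\,v(x))-K_0-K_1v(x)-K_2x\ge0,\qquad
\Delta(0)=\Delta(q)=\Delta'(q)=0 ,\label{eq:Delta}
\end{equation}
where the last equality holds because $q$ is an interior minimum.

\subsubsection{Monotonicity}
We now let $\beta$ increase from its given value to infinity, keeping the law
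of $X$ and all $q_i,t_i$ fixed. In each coordinate, define $k(\beta)\in(0,1)$
by $T_\beta(k)=f(tq)$, and put
\[
p=\frac{qk}{1-k},\qquad s=\frac{\beta p}{\kappa+k},\qquad b=\frac\beta s .
\]
These are smooth functions of $\beta$ with the given initial values, and
$p=v(q)$ throughout. A dot denotes differentiation along this curve.

The objective in \eqref{eq:G} equals
$\log(2\pi e(x+v))+\kappa\log(2\pi ev)-bv-m$. By the envelope theorem,
\begin{equation}
\dot G(x)=\log(2\pi e\,v(x))-\dot b\,v(x)-\dot m
=\Delta(x)+(K_0-\dot m)+(K_1-\dot b)v(x)+K_2x .\label{eq:Gdot}
\end{equation}
Along the curve, $G(0)=0$, and $G(q)-qG'(q)=f(tq)$ is constant. Applying the
functional $\varphi\mapsto\varphi(q)-q\varphi'(q)-\varphi(0)$ to
\eqref{eq:Gdot} and using \eqref{eq:Delta}, we find
\[
0=(K_1-\dot b)\,[v(q)-qv'(q)-v(0)] .
\]
By \eqref{eq:v}, the bracket equals $qk^2/(\kappa+k^2)-qk/(\kappa+k)$, which is
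negative. Thus $K_1=\dot b$. Evaluating \eqref{eq:Gdot} at $0$ gives
$K_0=\dot m$. Differentiating it at $q$ gives $K_2=\dot\xi$.

Fix a point of the curve, and hold the law of $(X,V)$ at the maximizer for that
point. By \eqref{eq:hlow}, the derivative of \eqref{eq:obj} there is
\[
2h(V|X)-\sum_i\dot b_i\E V_i^2-\sum_i\dot m_i\ge\sum_i\dot\xi_i\E X_i^2 .
\]
This law remains admissible for larger $\beta$. Hence the function
\begin{equation}
\beta\mapsto2\Gc-\sum_i\xi_i\E X_i^2\label{eq:mono}
\end{equation}
has a nonnegative lower right Dini derivative everywhere. It is continuous,
because $2\Gc+\sum_im_i$ is a finite supremum of affine functions of
$(\kappa,b)$ on an open convex set. It is therefore nondecreasing.

As $\beta\to\infty$, $T_\beta(k)\to-\log k-1+k=f((1-k)/k)$. Hence
$k\to1/(1+tq)$, $s\to1/t$ and $\xi\to t/(1+tq)$. The choice $V\sim\Nc_s$ shows
that $\Gc\ge0$, so the maximizer satisfies
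$D(P_{V|X}\|\Nc_s|P_X)\le H(X)/\beta\to0$. By Pinsker's inequality, each
conditional law of $V$ converges in total variation to $\Nc_{1/t}$. Since $X$
takes finitely many values, $I(X;Y)\to I(X;t^{1/2}X+Z)$. The limit of
\eqref{eq:mono} is thus at most
\[
2I(X;t^{1/2}X+Z)-\sum_i\frac{t_i}{1+t_iq_i}\E X_i^2 .
\]
Comparing this with the initial value of \eqref{eq:mono} proves
Lemma~\ref{lem:key}.

\subsubsection{Completion of the proof}
Put $Q_i=\E X_i^2$. We first note that
\begin{equation}
2I(X;t^{1/2}X+Z)-2I(X;\theta^{1/2}X+Z)\le
\sum_i\Bigl[\log\frac{1+t_iQ_i}{1+\theta_iQ_i}\Bigr]^+.\label{eq:deg}
\end{equation}
To see this, increase $t_i$ to $\max(t_i,\theta_i)$. The first observation is
then equivalent to the pair $(\theta^{1/2}X+Z,\ (t-\theta)^{1/2}X+Z')$ with
independent noises. Bound the conditional entropy of the second component
coordinate by coordinate, using linear estimation from the first.

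With $s_i=\beta/b_i$, we can rewrite \eqref{eq:Xi} as
\[
\Xi_\beta=2I(X;X+V)-2\beta D(P_V\|\Nc_s)-2I(X;\theta^{1/2}X+Z)
-\sum_ia_iQ_i+\sum_iF_{\beta,i}(0,s_i).
\]
In each coordinate, $\overline M_\beta=F_\beta(0,s)+d$, where
\[
d=\max_{x\ge0}\,[G(x)-\log(1+\theta x)-ax].
\]
The maximum is attained because $G$ grows logarithmically and $a>0$. By
Lemma~\ref{lem:key} and \eqref{eq:deg}, it suffices to choose $q$ in each
coordinate so that
\[
\Psi(x):=\Bigl[\log\frac{1+tx}{1+\theta x}\Bigr]^++(\tilde a-a)x
\le d+\epsilon x\quad\text{for all }x\ge0,
\]
with $\epsilon>0$ arbitrarily small. We use the identity
$G(q)=\log(1+tq)+\tilde aq$, which follows from \eqref{eq:T} and \eqref{eq:t}.

\noindent\emph{Case 1: the maximum $d$ is attained at some $q>0$.}
Choose this $q$. Then $G'(q)=\theta/(1+\theta q)+a$, and so
$f(tq)=f(\theta q)+d\ge f(\theta q)$. Thus $t\ge\theta$ and $\Psi$ is concave.
Since $\Psi'(q)=0$ and $\Psi(q)=d$, we have $\Psi\le d$.

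\noindent\emph{Case 2: the maximum is attained at $0$.}
Then $d=0$ and $1/s=G'(0)\le\theta+a$. Suppose that $\tilde a=a$ for some $q$.
Then $G(q)\le\log(1+\theta q)+aq$ gives $t\le\theta$, and so $\Psi=0$.
Otherwise $\tilde a<a$ for every $q$, because $\tilde a$ is continuous in $q$
and $\tilde a\le1/q$. In that case $\Psi(x)\le(t+\tilde a-\theta-a)^+x$. As
$q\to0$, we have $f(tq)=G(q)-qG'(q)=O(q^2)$, so $t$ stays bounded. Hence
$t+\tilde a\to1/s\le\theta+a$, and a small $q$ suffices.

This proves Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:sum}}\label{app:sum}

We may assume that $X$ and $U$ are centered. We may also assume that all
$\theta_i>0$, by (F3) and because $M_1$ is nonincreasing in $\theta$. A hat
denotes conditional expectation given $Y=X+U+Z$.

\begin{lemma}\label{lem:swap}
For independent centered $X,U\in L^2$, $\E\langle\hat X,\hat U\rangle\ge0$.
\end{lemma}
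\begin{IEEEproof}
Given $Y=y$, the law of $(X,U)$ has the form
$e^{-\langle x,u\rangle}\mu_1(dx)\mu_2(du)$ for positive measures
$\mu_1,\mu_2$. Take two independent samples $(x,u)$ and $(x',u')$ from it, and
symmetrize under the exchange of $u$ and $u'$. This gives
\begin{align*}
4\,\tr\,\Cov(X,U|Y=y)=\int&\langle x-x',u-u'\rangle
\bigl(e^{-\langle x,u\rangle-\langle x',u'\rangle}
-e^{-\langle x,u'\rangle-\langle x',u\rangle}\bigr)\\
&\times\mu_1(dx)\mu_1(dx')\mu_2(du)\mu_2(du').
\end{align*}
The second exponent exceeds the first by $\langle x-x',u-u'\rangle$, so the
integrand is nonpositive. The claim follows from
$0=\E\langle X,U\rangle=\E\langle\hat X,\hat U\rangle+\E\,\tr\,\Cov(X,U|Y)$.
\end{IEEEproof}

\subsubsection{Choice of parameters}
In each coordinate, fix $c>M_1(\theta,a,b)\ge0$, and define $p>0$ by $f(p)=c$.
The maximum of $\log(1+x)-x/(1+p)$ over $x\ge0$ is $c$. This exceeds the
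maximum of $\log(1+x)-bx$, so $1/(1+p)<b$.

Next, we find $q>p$ and $0<t\le\theta$ such that
\begin{equation}
f(q)-f(tq)=c,\qquad\tilde a:=\frac1{1+q}-\frac t{1+tq}\le a .\label{eq:qt}
\end{equation}
If $c<\log(1/\theta)$, take $t=\theta$. A solution $q$ exists because
$f(q)-f(\theta q)$ runs continuously from $0$ to $\log(1/\theta)$, and $q>p$
because $f(q)>c$. The maximum of the concave function
$\log\frac{1+x}{1+\theta x}-\tilde ax$ is $c>M_1$, so $\tilde a<a$. If
$c\ge\log(1/\theta)$, take any $q>\max(p,1/a)$ and solve \eqref{eq:qt} for $t$.
Since $f'(x)<1/x$, we have $c<\log(1/t)$, and so $t<\theta$.

\subsubsection{Interpolation}
In each coordinate, let $p(\tau)$ and $q(\tau)$ start at $p$ and $q$ and solve
\begin{equation}
\frac{d}{d\tau}f(p(\tau))=\frac{d}{d\tau}f(q(\tau))=-w,\qquad
w=\Bigl(\frac1{p(\tau)}-\frac1{q(\tau)}\Bigr)^{-2}.\label{eq:flow}
\end{equation}
The difference $f(q(\tau))-f(p(\tau))$ stays equal to $f(tq)>0$. Consequently
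\[
-\frac{d}{d\tau}\log p(\tau)=\frac{(1+p(\tau))^2}{(1-p(\tau)/q(\tau))^2}
\]
lies between two positive constants. The solution thus exists for all
$\tau\ge0$, with $p(\tau)\to0$ and $q(\tau)\to tq$.

Put $X_i^\tau=\sqrt{q_i(\tau)/q_i}\,X_i$ and
$U_i^\tau=\sqrt{p_i(\tau)/p_i}\,U_i$, and let
$\mathcal I(\tau)=I(X,U;X^\tau+U^\tau+Z)$. Hats now denote the estimates of
$X^\tau$, $U^\tau$ and $Z$ from their sum. In the next three displays, $p_i$
and $q_i$ are evaluated at $\tau$.

By (F3), the derivative of $\mathcal I$ with respect to the logarithm of the
scale of $X_i^\tau$ is
$\E[(\hat Z_i-Z_i)(X_i^\tau-\hat X_i)]=\E\hat X_i\hat Z_i$, and similarly for
$U_i^\tau$. Hence \eqref{eq:flow} gives
\begin{equation}
-2\mathcal I'(\tau)=\sum_iw_i\Bigl[\Bigl(1+\frac1{q_i}\Bigr)^2\E\hat X_i\hat Z_i
+\Bigl(1+\frac1{p_i}\Bigr)^2\E\hat U_i\hat Z_i\Bigr].\label{eq:Idot}
\end{equation}
The sum $\hat X_i+\hat U_i+\hat Z_i$ is the $i$th output. Its inner products
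with $\hat X_i$, $\hat U_i$ and $\hat Z_i$ are $\E(X_i^\tau)^2$,
$\E(U_i^\tau)^2$ and $1$. Using these three identities to eliminate the
squares, we obtain
\begin{align*}
0\le\E\Bigl(\frac{\hat X_i}{q_i}+\frac{\hat U_i}{p_i}-\hat Z_i\Bigr)^2
={}&1+\frac{\E(X_i^\tau)^2}{q_i^2}+\frac{\E(U_i^\tau)^2}{p_i^2}
-\frac{\E\hat X_i\hat U_i}{w_i}\\
&-\Bigl(1+\frac1{q_i}\Bigr)^2\E\hat X_i\hat Z_i
-\Bigl(1+\frac1{p_i}\Bigr)^2\E\hat U_i\hat Z_i .
\end{align*}
Multiply by $w_i$ and sum over $i$. By Lemma~\ref{lem:swap} and
\eqref{eq:Idot},
\begin{equation}
-2\mathcal I'(\tau)\le\sum_iw_i\Bigl[1+\frac{\E(X_i^\tau)^2}{q_i^2}
+\frac{\E(U_i^\tau)^2}{p_i^2}\Bigr].\label{eq:Ibound}
\end{equation}

From \eqref{eq:flow}, $w/q(\tau)=\frac{d}{d\tau}\frac1{1+q(\tau)}$, and
likewise for $p(\tau)$. Therefore
\[
\int_0^\infty w\,d\tau=c,\qquad
\frac1q\int_0^\infty\frac{w\,d\tau}{q(\tau)}=\tilde a\le a,\qquad
\frac1p\int_0^\infty\frac{w\,d\tau}{p(\tau)}=\frac1{1+p}<b .
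\]
Moreover, $\mathcal I(0)=I(X;X+V)+h(V)-h(Z)$, and
$\mathcal I(\infty)=I(X;t^{1/2}X+Z)\le I(X;\theta^{1/2}X+Z)$. Integrating
\eqref{eq:Ibound} gives $\Xi_1(X,V)\le\sum_ic_i$. Letting each $c_i$ decrease
to $M_1(\theta_i,a_i,b_i)$ completes the proof.

\subsection{Proof of Theorem~\ref{thm:cap}}\label{app:cap}

\subsubsection*{Achievability}
This is the Gaussian scheme of \cite{LMYS} with power control. Fix a policy
that meets the power constraints strictly. Wherever the first two terms of
\eqref{eq:r} have a negative sum, set $\phi_1=0$. Let
\[
r_d=\E\log\Bigl(1+\frac{\alpha\phi_1}{1+\omega\phi_2}\Bigr),\qquad
r_e=\E\log(1+\eta\phi_1),\qquad r_p=\E\log(1+\omega\phi_2).
\]
Draw a public i.i.d.\ time-sharing sequence and independent unit-variance
Gaussian codebooks. Each user scales its $i$th symbol by
$\sqrt{\phi_k(S_i,T_i)}$. User~2 uses rate $(r_p-\epsilon)^+$. User~1 uses rate
$(r_d-\epsilon)^+$ and divides its codebook into bins of rate
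$(r_e-\epsilon)^+$. The message selects the bin, and a uniform random index $K$
selects the codeword within it.

By the ergodic theorem, the destination can decode and remove the codeword of
user~1, and then decode $W_2$. Given $W_1$, the index $K$ can likewise be
decoded from $A^n=(Y_{2,i}-g_{2,i}X_{2,i})_{i\le n}$. Conditionally on the
states and the code, the leakage is
\[
I(W_1;A^n)=I(W_1,K;A^n)-H(K)+H(K|W_1,A^n),
\]
whose average is at most $nr_e-n(r_e-\epsilon)+o(n)$ by Fano's inequality. The
powers concentrate by the law of large numbers. Selecting a code by Markov's
inequality and letting $\epsilon\to0$, we conclude that $(r_d-r_e,\,r_p)$ is
achievable. Thus $C(\beta)\ge C_G(\beta)$.

For $\beta=1$, we have
$r_1=\log(1+\alpha\phi_1+\omega\phi_2)-\log(1+\eta\phi_1)$. Put
$x=\alpha\phi_1+\omega\phi_2$. If $x>0$, replace $(\phi_1,\phi_2)$ by
$(x/\alpha,0)$ with probability $\alpha\phi_1/x$ and by $(0,x/\omega)$
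otherwise. The mean powers and the first logarithm do not change. The mean of
the second logarithm does not increase, by concavity. Hence policies with
$\phi_1\phi_2=0$ suffice.

\subsubsection*{Converse}
Condition on $S^n$, and regard the sequences $\sqrt{2/\nu}\,h_{1,i}X_{1,i}$ and
$\sqrt{2/\nu}\,h_{2,i}X_{2,i}$ as independent vectors $X,U\in\Rb^{2n}$. The
destination observes $Y=X+V$, where $V=U+Z$. Assign
$\theta=\min(1,\eta/\alpha)$ to both real coordinates of each channel use, and
let $A=\theta^{1/2}X+Z'$. Then $A$ is stochastically degraded with respect to
both $X+Z$ and the observation of user~2 after its own signal is removed. In
particular, $I(W_1;A)=o(n)$. Here and below, all information quantities are
conditioned on $S^n$.

By Fano's inequality,
\begin{align*}
n(R_1+R_2)-o(n)&\le I(W_1,U;Y)\\
&=I(X,U;Y)-I(X;X+Z|W_1)\\
&\le I(X,U;Y)-I(X;A|W_1)\\
&=I(X,U;Y)-I(X;A)+I(W_1;A),
\end{align*}
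and $nR_2-o(n)\le I(U;Y|X)=h(V)-h(Z)$. Adding $\beta-1$ times the second bound
to the first gives
\begin{equation}
n(R_1+\beta R_2)\le I(X;X+V)-I(X;A)+\beta[h(V)-h(Z)]+o(n).\label{eq:multi}
\end{equation}

Fix $\lambda_1,\lambda_2>0$, and put $a=\lambda_1/\alpha$ and
$b=\lambda_2/\omega$. The inner maximum in \eqref{eq:dual} equals
$M_\beta(\theta,a,b)$. This follows from the substitution $x=\alpha\phi_1$,
$v=1+\omega\phi_2$, since $\phi_1=0$ is optimal when $\eta\ge\alpha$. Denote
the expression in braces in \eqref{eq:dual} by $L(\lambda)$. For $\beta=1$, we
apply Theorem~\ref{thm:sum} to \eqref{eq:multi} for each value of $S^n$ and
average. The result is
\begin{equation}
C(1)\le L(\lambda).\label{eq:c1}
\end{equation}

For $\beta>1$, put $\kappa=\beta-1$ and $\tilde b=\min(b,\beta)$. Since
$\E V_i^2\ge1$, replacing $b$ by $\tilde b$ can only increase $\Xi_\beta$. With
this price,
\[
\frac{\partial F_\beta}{\partial v}=\frac1{x+v}+\frac\kappa v-\tilde b .
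\]
For $v\le1$ this derivative is at least $\kappa-\tilde b$, so
$F_\beta(x,v)\le F_\beta(x,1)+(\tilde b-\kappa)^+$. If $b\ge\beta$, the
derivative is nonpositive for $v\ge1$, and so
$M_\beta(\theta,a,\tilde b)=M_\beta(\theta,a,b)$. In all cases,
\[
\overline M_\beta(\theta,a,\tilde b)\le M_\beta(\theta,a,b)+(\tilde b-\kappa)^+ .
\]
Theorem~\ref{thm:main} and \eqref{eq:multi} now give
\begin{equation}
C(\beta)\le L(\lambda)+\E\bigl[\min(\lambda_2/\omega,\beta)-\beta+1\bigr]^+.
\label{eq:c2}
\end{equation}

It remains to choose $\lambda$. As a function of $(P_1,P_2)$, $C_G(\beta)$ is
finite and nondecreasing, and it is concave by time sharing. It therefore has a
supergradient $\lambda^\star\ge0$ at the given powers. Multiplying $\phi_2$ by
$c\in(0,1)$ lowers $r_\beta$ by at most $\beta\log(1/c)$. Hence
$\lambda_2^\star(1-c)P_2\le\beta\log(1/c)$, and letting $c\to1$ gives
\begin{equation}
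\lambda_2^\star\le\beta/P_2 .\label{eq:lam}
\end{equation}
Take $\lambda=\lambda^\star+(\epsilon,\epsilon)$. The maximizers in
\eqref{eq:dual} satisfy $\phi_1\le1/\lambda_1$ and $\phi_2\le\beta/\lambda_2$,
so a measurable selection of them is a policy with finite mean powers. The
supergradient inequality for this policy gives
\[
L(\lambda)\le C_G(\beta)+\epsilon(P_1+P_2).
\]
Since $C_G(\beta)\le L(\lambda)$ for every positive $\lambda$, this proves
\eqref{eq:dual}. Finally, let $\epsilon\to0$ in \eqref{eq:c1} and
\eqref{eq:c2}. By \eqref{eq:lam} and bounded convergence, the limit of the
expectation in \eqref{eq:c2} is at most $\delta(\beta)$. This completes the
proof of Theorem~\ref{thm:cap}.

\end{document}
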